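\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Fibered strongly quasipositive links]{All fibered strongly quasipositive links are detected by the dual Garside element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repexch}{Corollary \ref{cor:exchangeable}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{abstract}
Banfield showed that a strongly quasipositive braid containing the dual Garside element $\delta$ has fibered closure, and that not every fibered strongly quasipositive link arises in this way. We prove that a link is fibered and strongly quasipositive if and only if it is the closure of a strongly quasipositive braid $\beta\in B_n$ such that $\beta^{n-1}$ contains $\delta$. The proof also shows that every open book supporting the standard contact structure on $S^3$ can be braided. Our main tool is a billiard flow in the pages of an open book.
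\end{abstract}

\maketitle

\section{Introduction}

A braid is strongly quasipositive if it is a product of the band generators $a_{i,j}$ of Birman, Ko and Lee \cite{BKL}, and a link is strongly quasipositive if it is the closure of such a braid. The fibered links in this class are the bindings of the open books that support the standard contact structure on $S^3$ \cite{Hed,BI}. It is natural to ask how they can be recognized from their braids.

Banfield \cite{Ban} found a sufficient condition: the closure of $\beta\in B_n$ is fibered if $\beta$ \textbf{contains} $\delta=\sigma_{n-1}\cdots\sigma_1$, meaning that $\delta^{-1}\beta$ is strongly quasipositive. He identified the resulting links with the boundaries of Rudolph's positive Hopf-plumbed baskets \cite{RudB}. Bode and Tru\"ol \cite{BT} recently gave a further description of this class, and showed that it includes every fibered strongly quasipositive knot with at most $12$ crossings. However, it misses the $(2,1)$ cable of the trefoil \cite{Ban,MeM}, as well as infinitely many fibered strongly quasipositive knots of each genus $g\geq 2$ \cite{Mis,BT}.

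We show that the condition becomes necessary and sufficient when it is imposed on a power of the braid.

\begin{repmain}
A link is fibered and strongly quasipositive if and only if, for some $n\ge2$, it is the closure of a strongly quasipositive braid $\beta\in B_n$ such that $\beta^{n-1}$ contains $\delta$.
\end{repmain}

Sufficiency follows quickly from the theorems of Banfield and Stallings, and is proved in Section \ref{sec:garside}. There we also see that $\beta^{n-1}$ contains $\delta$ as soon as any power of $\beta$ does, and that no smaller exponent has this property.

Necessity takes up the rest of the paper. It is tied to a question which goes back to work of Morton, Rudolph and Montesinos \cite{Mor,RudM,MoM}. A braid with fibered closure is \textbf{generalized exchangeable} if its axis is in turn positively transverse to the pages of the closure. Is every fibered link the closure of such a braid? Bode \cite{Bod} proved that this property is equivalent to three other ways of braiding an open book, established it for links of braid index at most $3$, and recorded the general case as open. We answer the question for all open books of the standard contact structure.

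\begin{repexch}
Every fibered strongly quasipositive link is the closure of a braid which is both strongly quasipositive and generalized exchangeable.
\end{repexch}

The proof uses a positive form of mutual braiding, which we call being \emph{adapted}. In Section \ref{sec:adapted} we show that a link adapted to an unknot has a braid of the required kind. In Section \ref{sec:plumbing} we show that a fibered link is adapted to each of its positive stabilizations. The main step, in Sections \ref{sec:stars} and \ref{sec:billiards}, is a transitivity statement: if $K$ is adapted to $L$ and $L$ is adapted to an unknot, then $K$ is adapted to an unknot. This lets us deplumb Hopf bands as well as plumb them, and the Giroux correspondence finishes the proof in Section \ref{sec:main}.

Two ingredients of the main step are classical. Lifting curves to a bundle of tangent directions, in order to obtain links and fibrations, goes back to Birkhoff \cite{Bir} and underlies the theory of divides \cite{AC,GI}. Producing a fibration from the homological growth of orbits is due to Schwartzman \cite{Sch} and Fried \cite{Fri}. Our argument gives no useful bound on $n$, and it does not treat fibered links that are not strongly quasipositive.

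\section{Powers and the dual Garside element}\label{sec:garside}

Place $n$ points on a circle inside a disk. The generator $a_{i,j}\in B_n$ is the positive half twist about the chord from the $i$th point to the $j$th, and $\sigma_i=a_{i+1,i}$. The element $\delta$ rotates the points by one step in the positive sense. The defining relations say that disjoint chords commute and that $a_{t,s}a_{s,r}=a_{t,r}a_{t,s}=a_{s,r}a_{t,r}$ for $t>s>r$. Let $B_n^+$ be the monoid of strongly quasipositive braids, and write $x\preceq y$ if $x^{-1}y\in B_n^+$.

\begin{fact}[\cite{BKL}]
The order $\preceq$ is invariant under left multiplication, and any two braids have a greatest lower bound $x\wedge y$. Conjugation by $\delta$ permutes the generators, and every braid $x$ satisfies $\delta^{-c}\preceq x$ for some $c$.
\end{fact}

The next lemma is a standard type of argument in Garside theory; compare \cite{LL}.

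\begin{lemma}\label{lem:exponent}
Let $\beta\in B_n^+$. If some positive power of $\beta$ is conjugate to a braid containing $\delta$, then $\beta^{n-1}$ contains $\delta$.
\end{lemma}

\begin{proof}
Suppose $\delta\preceq x\beta^kx^{-1}$. Then $\delta^{l-2c}\preceq\beta^{kl}$ for all $l\geq1$, where $c$ depends only on $x$. So some power of $\beta$ contains $\delta$.

Put $x_j=\beta^j\wedge\delta$, so that $1=x_0\preceq x_1\preceq\cdots$. Since $\delta\preceq\beta\delta$, we have
\[
\beta x_j\wedge\delta=\beta^{j+1}\wedge\beta\delta\wedge\delta=x_{j+1}.
\]
The sequence is therefore constant from its first repetition on. It reaches $\delta$, which has length $n-1$, so $x_{n-1}=\delta$.
\end{proof}

The exponent is sharp. Take $\beta=\sigma_1\sigma_2\cdots\sigma_{n-1}$. For $0\le j\leq n-2$ we have
\[
\beta\,\sigma_j\cdots\sigma_1=(\sigma_{j+1}\cdots\sigma_1)\cdot\sigma_2\cdot\sigma_3\cdots\sigma_{n-1}.
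\]
The right side is in the normal form of \cite{BKL}, because $\sigma_i\sigma_{i+1}$ does not divide $\delta$. Hence $x_j=\sigma_j\cdots\sigma_1$, and $\beta^{n-1}$ is the first power to contain $\delta$.

For an oriented link $K$, let $\ell_K$ be the cohomology class given by linking number with $K$. We call an integral class \textbf{fibered} if it is induced by a fibration over the circle.

\begin{fact}[Stallings \cite{Sta}]\label{fact:stallings}
Let $E$ be the exterior of a link in $S^3$. A nonzero class in $H^1(E;\Z)$ is fibered if and only if its kernel in $\pi_1(E)$ is finitely generated.
\end{fact}

The usual hypothesis of irreducibility is automatic here, since a nontrivial free product has no nontrivial finitely generated normal subgroup of infinite index.

\begin{theorem}\label{thm:sufficient}
If $\beta^k$ contains $\delta$ for some $k\geq1$, then the closure of $\beta$ is fibered.
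\end{theorem}

\begin{proof}
The group of the closure of $\beta$ is the quotient of the free group of rank $n$ by the relations $\beta(x)=x$. It is thus a quotient of the group of the closure of $\beta^k$, by a map that respects linking numbers. The latter link is fibered \cite{Ban}, so its linking class has finitely generated kernel. This kernel maps onto the corresponding kernel for $\beta$, and Fact \ref{fact:stallings} applies.
\end{proof}

A converse must allow a change of braid. The closure of $a_{4,2}a_{3,2}a_{3,1}$ is the unknot, but no defining relation applies to any power of this word, so no power contains $\delta$. Up to conventions, this is Morton's example of a braid that is not exchangeable \cite{Mor}.

\section{Detecting exchangeable braids}\label{sec:adapted}

We write $S^1=\R/\Z$. For a fibered link $K$, let $\theta_K\colon S^3\setminus K\to S^1$ be an open book fibration; it is unique up to isotopy. We refer to the boundary orientation of an oriented surface as counterclockwise.

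\begin{definition}
Disjoint fibered links $K$ and $L$ are \textbf{adapted} if $\theta_K$ and $\theta_L$ can be chosen so that:
\begin{itemize}
\item[(A1)] each link is positively transverse to the pages of the other;
\item[(A2)] every tangency between a page of $K$ and a page of $L$ is a nondegenerate saddle, at which $d\theta_K$ is a positive multiple of $d\theta_L$;
\item[(A3)] no level set of $(\theta_K,\theta_L)$ contains a circle.
\end{itemize}
\end{definition}

This relation is symmetric. If $L$ is an unknot, then (A3) follows from (A1) and (A2). Indeed, a circle in a level set would bound a disk in a page of $L$. This disk would miss $K$ by (A1), so $\theta_K$ would have a local extremum on it.

We will recognize adapted pairs by a cohomological condition.

\begin{definition}
Let $E$ be the exterior of $K_1\cup K_2$. We say that $K_1$ and $K_2$ \textbf{share a cone} if every component of either link has positive linking number with the other link, and $\ell_{K_1},\ell_{K_2}$ lie in an open convex cone in $H^1(E;\R)$ all of whose integral classes are fibered.
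\end{definition}

\begin{fact}[Rampichini \cite{Ram}, Theorem 3; see also \cite{Bod}]\label{fact:rampichini}
Suppose that a fibered link and an unknot satisfy \textup{(A1)}. Then the pages can be isotoped so that \textup{(A1)} still holds and every tangency between them is a nondegenerate saddle.
\end{fact}

\begin{fact}[Thurston \cite{Thu}, Theorems 3 and 5]\label{fact:thurston}
Suppose that a link exterior has a fiber of negative Euler characteristic. Its fibered classes are the integral points of finitely many disjoint open cones, each bounded by rational hyperplanes. If $e$ is the relative Euler class of the tangent planes of one fibration, then $\chi(F)=\langle e,[F]\rangle$ for every fiber $F$ in the same cone.
\end{fact}

\begin{lemma}\label{lem:cone}
If $K$ shares a cone with an unknot $A$, then $K$ and $A$ are adapted.
\end{lemma}

\begin{proof}
The class $\ell_A$ is fibered on $E$ and vanishes on the meridians of $K$. Its fibration therefore extends to an open book with binding $A$ whose pages are transverse to $K$. They are positively transverse because the linking numbers are positive. The same argument applies to $\ell_K$, so (A1) holds.

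If the linking number of $K$ and $A$ is $1$, then $K\cup A$ is the positive Hopf link, which is adapted. Otherwise the fiber of $\ell_A$ in $E$ has negative Euler characteristic. The given cone then lies in one of the cones of Fact \ref{fact:thurston}, since if it met the boundary of such a cone it would contain an integral class that is not fibered.

Apply Fact \ref{fact:rampichini}. Let $F$ be the part of a page of $K$ that lies in $E$. Let $h_+$ and $h_-$ count its tangencies with the pages of $A$ at which the orientations agree and disagree, respectively. Counting indices gives
\[
\chi(F)=-h_+-h_-,\qquad \langle e,[F]\rangle=-h_++h_-,
\]
where $e$ is the Euler class for $\theta_A$. So $h_-=0$ for every page. This is (A2), and (A3) follows.
\end{proof}

\begin{lemma}\label{lem:braid}
If $K$ is adapted to an unknot $A$, then $K$ is the closure, with axis $A$, of a braid $\beta\in B_n^+$ such that $\beta^{n-1}$ contains $\delta$.
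\end{lemma}

\begin{proof}
Write the exterior of $A$ as $D^2\times S^1$, so that $\theta_A$ is the second coordinate $s$ and the pages of $K$ meet the boundary in circles $\{y\}\times S^1$. The set of tangencies is compact. Hence there is an integer $k\geq1$ such that $d\theta_K-\frac1k\,ds$ is a positive multiple of $ds$ at every tangency.

For $\varepsilon\in\{0,1/k\}$ and generic $c$, follow the level set $\{\theta_K=c+\varepsilon s\}$ in $D^2\times\{s\}$ as $s$ increases. When it is regular, it consists of $n$ disjoint arcs from the points of $K$ to the boundary. Such a system identifies the disk with the model of Section \ref{sec:garside}, the arcs being radial. The system changes only by isotopy and by positive saddles, which we may separate by a perturbation. As in the usual description of a Bennequin surface \cite{Ben,BF}, a positive saddle between the $i$th and $j$th arcs changes the identification by $a_{i,j}$.

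For $\varepsilon=0$ and $0\leq s\leq1$ the boundary endpoints are fixed, and we read off $\beta\in B_n^+$. For $\varepsilon=1/k$ and $0\leq s\leq k$ the system returns to itself, with each boundary endpoint advanced one step counterclockwise. So $\beta^k$ is the product of an element of $B_n^+$ and the rotation $\delta$. Now apply Lemma \ref{lem:exponent}.
\end{proof}

\section{Hopf plumbing}\label{sec:plumbing}

A positive stabilization of a fibered link is the result of plumbing a positive Hopf band to a page along a properly embedded arc. A branched cover is simple if the monodromy about each branch point is a transposition.

\begin{fact}[Montesinos--Morton \cite{MoM}]\label{fact:mm}
Let $F\to D^2$ be a connected simple branched cover of degree at least $3$. Every homeomorphism of $F$ fixing $\partial F$ pointwise is isotopic, relative to $\partial F$, to the lift of a braid.
\end{fact}

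The link between Markov moves and Hopf plumbing used below also comes from \cite{MoM}.

\begin{lemma}\label{lem:stabilization}
If $K^+$ is a positive stabilization of $K$, then $K$ and $K^+$ can be isotoped separately so that they are adapted.
\end{lemma}

\begin{proof}
Let $F$ be the page of $K$ and let $\gamma$ be the plumbing arc.

\emph{The cover.} Choose a spine of $F$ meeting $\gamma$ once. Divide every edge into three, so that $\gamma$ crosses a middle edge $e$. No edge now joins two of the original vertices. We can therefore number the edges $e_1,\dots,e_m$ so that the numbers increase counterclockwise around each vertex, starting from a corner which we call marked. We can also make the number of $e$ lie between those of its two neighbors. The marked corners at the two ends of $e$ then lie on the same side of $e$.

Take $m$ points in $D^2$, joined in order by disjoint arcs $\gamma_1,\dots,\gamma_m$ to an interval $J\subset\partial D^2$. Take one sheet for each vertex, and join the sheets at the ends of $e_i$ crosswise along $\gamma_i$. This gives a simple cover $F\to D^2$ of degree at least $3$. The arc $\gamma_i$ lifts to the cocore of $e_i$, and the lifts of $J$ are the intervals of $\partial F$ between marked corners. One end of $\gamma$ lies on a lift of $J$ that meets no other cocore. Let $p$ be the branch point belonging to $\gamma$. It follows that:
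\begin{itemize}
\item[$(*)$] when monodromies are read from $J$ along the arcs $\gamma_i$, the transposition at $p$ differs from all the others.
\end{itemize}
By Fact \ref{fact:mm}, there is a simple cover $\pi\colon S^3\to S^3$, branched over a closed braid with axis $O$, such that $K=\pi^{-1}(O)$ and $\pi$ restricts to the given cover on one page.

\emph{A second axis.} Let $O\cup O'$ be a positive Hopf link. Write $S^3\setminus O'=\C\times S^1$ with coordinates $(w,s)$, so that $O=\{w=0\}$ and the two fibrations are $\arg(w)/2\pi$ and $s$. Shrink the closed braid into a thin neighborhood of the curve $w=e^{2\pi is}$, where it takes the form
\[
w_l(s)=\exp\bigl(2\pi is+\varepsilon z_l(s)\bigr),\qquad l=1,\dots,m.
\]
We take the braid $z$ to be constant near $s=0$, with distinct imaginary parts, and the arcs $\gamma_l$ to run radially from these points to $O$. For small $\varepsilon$, each $\arg w_l$ has positive derivative. Thus $\pi^{-1}(O)$ and $\pi^{-1}(O')$, with the pulled back fibrations, satisfy (A1) and (A2); the tangencies are the ramification points. Both links are isotopic to $K$, because $O$ and $O'$ are isotopic through Hopf fibers that miss the branch link.

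\emph{Condition \textup{(A3)}.} Draw $z$ by projecting to the imaginary axis, and color its strands by their transpositions. A level set in (A3) is the preimage of a ray in $\C\times\{s\}$, and such a ray contains at most two branch points. The preimage contains a circle only at a crossing of two strands of the same color $a$.

We remove these crossings by an isotopy of $z$. The cover is connected and has degree at least $3$, so some strand has a color $b$ that does not commute with $a$. Bring the nearest such strand next to the crossing without changing its color, and return it afterwards. It only crosses strands whose colors commute with $a$, and hence differ from $b$. Now use the identity $\sigma_1=\sigma_2^{-1}\sigma_1\sigma_2\sigma_1\sigma_2^{-1}$, or its inverse or mirror image. If $\sigma_i$ acts by $(x,y)\mapsto(xyx,x)$ and $c=aba$, the successive colorings are
\[
(a,a,b),\ (a,b,c),\ (c,a,c),\ (c,b,a),\ (a,c,a),\ (a,a,b).
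\]
Each of the five crossings involves two different colors. So we may assume (A3).

\emph{The stabilization.} Near $s=0$ the branch points are at rest in the rotating coordinate $e^{-2\pi is}w$. During a very short time interval, let $p$ move radially towards $0$, run once counterclockwise around a small circle, and return radially. Conditions (A1) and (A2) persist. So does (A3), since the new crossings involve different colors by $(*)$.

The closed braid about $O'$ has only changed by an isotopy, so $\pi^{-1}(O')$ is still a copy of $K$. The closed braid about $O$ has undergone a Markov stabilization along the radial arc from $p$. To find its sign, note that the branch link is positively transverse to the standard contact structure $\ker(2\pi\,ds+|w|^2d\arg w)$. Its self-linking number is the exponent sum minus the number of strands, computed about either axis \cite{Ben}. Computed about $O'$, it has not changed. Hence the Markov stabilization is positive.

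Upstairs, the new branch point adds a handle to $F$ at the ends of $\gamma$. The new half twist lifts to the positive Dehn twist about the union of $\gamma$ and the core of this handle. Therefore $\pi^{-1}(O)$ is now $K^+$.
\end{proof}

\section{Stars and polygons}\label{sec:stars}

This section and the next prove the following theorem.

\begin{theorem}\label{thm:transitive}
If $K_1$ and $K_2$ are both adapted to $L$, then there are disjoint links $K_1'$ and $K_2'$, isotopic to $K_1$ and $K_2$ respectively, which share a cone.
\end{theorem}

We first replace the fibrations of $K_1$ and $K_2$ by combinatorial data in the pages of $L$. After an isotopy, both links are adapted to the same fibration $\theta_L\colon W\to S^1$ of the exterior $W$ of $L$, and both $\theta_{K_i}$ increase counterclockwise along the boundary of each page $P$. Choose a product structure $\partial W=\partial P\times S^1$ in which both $\theta_{K_i}$ also increase along the circles $\{y\}\times S^1$. Any product structure has this property after enough counterclockwise twists.

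We carry out the constructions below for each of the two links, and write $K$ for either one.

\begin{lemma}\label{lem:Z}
There are a vector field $Z$ on $W$ and an integer $r\geq3$ such that:
\begin{enumerate}
\item $Z$ is tangent to $K$ and to the circles $\{y\}\times S^1$, and $d\theta_L(Z)=1$;
\item the map $u=r\theta_K-\theta_L$ has positive and bounded derivative along $Z$;
\item in every page, the preimage under $\theta_K$ of any open interval of length $1/r$ has simply connected components.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A1) and (A2), fields satisfying (1) and $d\theta_K(Z)>0$ exist locally. Near $K$ we can take $d\theta_K(Z)=1$. A partition of unity gives $Z$, and then (2) holds for all large $r$.

Suppose (3) fails for arbitrarily large $r$. For each such $r$, choose a simple closed curve that is essential in an offending component. It cannot bound a disk in $P\setminus K$, since $\theta_K$ has no local extrema on $P$. Compactify each $P\setminus K$ by adding a circle at every puncture. A subsequence of the curves accumulates on one level set of $\theta_K$ in one page. By (A3) this level set is a forest, so it has a neighborhood which is a union of disks. This is a contradiction.
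\end{proof}

Choose an integer $q\geq2$ with $du(Z)<q$ for both links, and put $s=q\theta_L\in\R/q\Z$. We call $s$ the height. For an integer $j$, define $u_j$ on $|s-j|\leq1$ to equal $u$ at height $j$ and to be constant along $Z$. On the universal cover of $W\setminus K$ all these functions have real values, and
\[
0<u_{j+1}-u_j<1\qquad\text{for } j\leq s\leq j+1.
\]

Add a generic constant to $u$. Let $G_j$ be the closure of the set $\{u_j\in\Z\}$ in a page. By (A1) and (A3), it is a disjoint union of \textbf{stars}. Each star has its center at a point of $K$, and has $r$ legs which end at points of $\partial P$ called \textbf{tips}. The tips do not depend on the height, and by genericity the tips of $K_1$ differ from those of $K_2$. The legs of $G_j$ and $G_{j+1}$ are disjoint and alternate around each center. By Lemma \ref{lem:Z}(3), $G_j$ cuts $P$ into disks.

Let $\lambda\colon[0,1]\to[0,1]$ be smooth and nondecreasing, with $\lambda=0$ on $[0,0.4]$, $\lambda(0.5)=0.5$ and $\lambda=1$ on $[0.6,1]$. On the universal cover put $n_j=\lfloor u_j\rfloor$ and
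\begin{equation}\label{eq:theta}
\vartheta=\theta_L+\bigl(1-\lambda(s-j)\bigr)\,n_j+\lambda(s-j)\,n_{j+1}\qquad\text{for } j\leq s\leq j+1.
\end{equation}
Note that $n_{j+1}-n_j\in\{0,1\}$, and that $n_j$ increases by $1$ when a path crosses a leg of $G_j$ counterclockwise about its center. The change $\Delta\vartheta$ along a path in $W\setminus K$ is well defined. For a loop it equals $\Delta\theta_L+\Delta u=r\ell_K$.

Next we make the stars geometric. Trivialize $W$ over $0.1\leq s\leq q-0.1$, extending the product structure on $\partial W$. Give these pages one hyperbolic metric with strictly convex boundary. Extend it over $|s|\leq0.1$ to a smooth family of negatively curved metrics with strictly convex boundary. This is possible because, for a metric $e^{2f}m$ in a given conformal class, the two conditions are strict lower bounds on the Laplacian and the outward derivative of $f$. They can be satisfied and they are convex in $f$, so a partition of unity in $s$ applies.

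Given a star, lift it to the universal cover of $P$, take the convex hull of its tips, and project back. The result is a geodesic \textbf{polygon} with its vertices on $\partial P$. Let $C_j$ be the union of the polygons of $G_j$, and let $D_j\supset C_j\cup C_{j+1}$ be the union of the polygons of $G_j\cup G_{j+1}$. The tips of disjoint lifted stars are unlinked. Hence the polygons of $C_j$ are embedded and disjoint, and so are those of $D_j$. The closures of the components of $P\setminus C_j$ are convex disks, which we call the \textbf{regions} of $C_j$.

Over $|s|\leq 0.1$ the polygons $C_0$ move with the metric. The sides belonging to $K_1$ and $K_2$ remain transverse, and their endpoints are distinct and fixed. By isotopy extension, we can continue the trivialization across these heights so that the polygons $C_0$ of both links are constant. This identifies the infinite cyclic cover of $W$ with $P\times\R$. Now $C_j$ is a fixed union of geodesic polygons for $|s-j|\leq0.9$, and so is $D_j$ for $j+0.1\leq s\leq j+0.9$.

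Finally, we may assume that
\begin{equation}\label{eq:inside}
G_j\subset C_j\qquad\text{for }|s-j|\leq0.8.
\end{equation}
To arrange this, move $K$ and $\vartheta$ by a page-preserving homeomorphism of $W$ which is the identity on $\partial W$. Over $[j+0.2,j+0.8]$ it straightens $G_j\cup G_{j+1}$ to geodesic stars centered in the interior of $C_j\cap C_{j+1}$. Over $[j-0.2,j+0.2]$ it interpolates between the two straightenings of $G_j$, which is possible by the Alexander trick. This does not change the link type of $K$.

We call $C_j$ \textbf{active} for $|s-j|<0.2$, and $D_j$ active for $j+0.2\leq s\leq j+0.8$. Outside the active polygons, $\vartheta$ is locally a function of $s$.

\section{Billiards in the pages}\label{sec:billiards}

We keep the notation of Section \ref{sec:stars}. Let $N$ be a large integer. It is chosen last, and the constants in $O(\cdot)$ do not depend on it.

The plane field tangent to the pages of $W$ extends over $S^3$, so it has a unit section $\tau$. Let $v$ be the result of rotating $\tau$ \emph{clockwise} through the angle $2\pi Ns$. For large $N$, the field $v$ defines a covering map from $P\times\R$ to the bundle of oriented tangent directions of $P$. Thus every regular curve in $P$ has \textbf{lifts} to $P\times\R$, along which $v$ is its tangent direction. A clockwise corner lifts to an upward vertical segment, and a full clockwise turn raises the height by $(1+o(1))/N$.

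Let $X$ be the vector field on $W$ whose value at height $s$ is pulled back, by this covering map, from the geodesic flow of the metric at height $s$. Its orbits are lifts of curves in $P$, and $ds(X)=O(1/N)$. Where the metric is constant, these curves are geodesics. In general, on bounded intervals of the coordinate $Ns$, the field $X$ is uniformly $C^\infty$-close to the lifted geodesic flow of a single metric. For large $N$ it therefore has the following properties, at the heights where the polygons in question are fixed.
\begin{itemize}
\item[(F1)] The lifts of the sides of the polygons are orbits. The orbits near such a lift are parametrized by their two endpoints on $\partial P$.
\item[(F2)] An arc of an orbit lying over one polygon or one region projects to a simple arc of bounded length. Unless it runs along a side, it meets each side at most once, and transversely.
\item[(F3)] The boundary $\partial W$ is strictly convex for $X$.
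\end{itemize}
The first assertion holds exactly, since the sides are geodesics at all these heights. The others hold for geodesics and persist by compactness. For the last assertion of (F2), a sequence of counterexamples would converge to a geodesic that meets a side twice or is tangent to it, and hence to the side itself. Rescaling the distance from the side would then give a nonzero Jacobi field with two zeros or a double zero, which is impossible.

We now define the link $K'$. Going up a vertical line $\{y\}\times\R$ with $y\in\partial P$, the vector $v$ points in turn outward, clockwise along $\partial P$, inward, and counterclockwise along $\partial P$. Let $\Gamma\subset\partial W$ be the closed $1$-manifold where it points clockwise along $\partial P$. The clockwise boundary of a polygon lifts to a single line, a helix, whose vertical segments each cross $\Gamma$ once.

Let $K'$ follow the helices of $C_j$ for $|s-j|\leq0.3$, and those of $D_j$ for $j+0.3\leq s\leq j+0.7$. Each strand changes from one helix to the next at a point of $\Gamma$ over a common tip, within $O(1/N)$ of the indicated height. The links $K_1'$ and $K_2'$ are disjoint, because they have different sides and different tips. Let $U\subset W$ be the set which equals $C_j$ for $|s-j|<0.25$ and $D_j$ for $j+0.25\leq s\leq j+0.75$.

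\begin{lemma}\label{lem:isotopy}
The links $K'$ and $K$ are isotopic within $U$.
\end{lemma}

\begin{proof}
Write a strand of $K'$ as $(x(t),s(t))$ in $P\times\R$. It rises by $(1+o(1))/N$ per turn, so there is a strictly increasing function $s_1(t)=s(t)+O(1/N)$, compatible with the deck group. Suppose two points of $K'$ lie over the same point of $P$, at heights differing by $O(1/N)$. Then they belong to the same strand, and the later one is higher. Linear interpolation from $s$ to $s_1$ is therefore an isotopy.

The result meets each page in one point of each polygon of $U$. By \eqref{eq:inside}, so does $K$. Since the polygons are disks, the two are isotopic in $U$.
\end{proof}

To obtain a flow, attach a collar $\partial W\times[0,1]$ inside the neighborhood of $L$. A \textbf{reflection law} is a continuous family of order-reversing homeomorphisms, from each outward interval of each line $\{y\}\times\R$ to the inward interval just above it. Join every point to its image by an arc in $\{y\}\times\R\times[0,1]$, these arcs being nested about $\Gamma$. An orbit of $X$ which leaves $W$ now follows such an arc for one unit of time and re-enters $W$. We call this a \textbf{bounce}. A bounce preserves $y$ and changes $s$ by $O(1/N)$.

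Fix $\eta>0$, independent of $N$ and small compared with the distances between distinct tips. Call an orbit of $X$ short if it cuts off an arc of $\partial P$ of length less than $\eta$. Points where $X$ is tangent to $\partial W$ count as short orbits. For a lifted side in $K_1'\cup K_2'$, let its tube be the set of nearby orbits whose two endpoints lie within $\eta'$ of its own, where $\eta'$ is very small. Choose the reflection law so that:
\begin{itemize}
\item the exit points of short orbits correspond to the entry points of short orbits;
\item each lifted side in $K_1'\cup K_2'$ is followed by the next one, and the exit points of its tube correspond to the entry points of the next tube.
\end{itemize}
By (F1) and (F3), these conditions only prescribe the images of a subinterval at each end of an outward interval, and of at most one subinterval in between, possibly with a marked point. So they can be met.

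If we replace their vertical segments by bounces, then $K_1'$ and $K_2'$ become unions of closed orbits, and the tubes form invariant open neighborhoods of them. Remove the tubes and the short orbits, together with their bounces. What remains of $W$ and the arcs is a compact $3$-manifold $Y$ with a continuous flow. It is the complement of a neighborhood of $K_1'\cup K_2'\cup L\cup\Gamma$ in $S^3$. Hence, if $E$ denotes the exterior of $K_1'\cup K_2'$, then
\begin{equation}\label{eq:onto}
\pi_1(Y)\to\pi_1(E)\quad\text{is surjective.}
\end{equation}

Our goal is to show that all orbits in $Y$ link $K'$ at a positive rate. Call an orbit \textbf{generic} if it never bounces at a tip. Generic orbits are dense. They miss the half-disks between the two versions of $K'$, so we may compute with the version that has vertical segments.

Extend $\vartheta$ to be constant along the collar lines. Let $\omega$ be a path missing $K'$, whose endpoints lie in $W$ outside the active polygons. Choose a path $\omega_0$ with the same endpoints, lying in $W$ and the collar and missing $U$. Define the \textbf{gain} of $\omega$ by
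\[
g(\omega)=\Delta\vartheta(\omega_0)+r\,\ell_{K'}(\omega\,\omega_0^{-1}).
\]
By Lemma \ref{lem:isotopy}, this does not depend on $\omega_0$. The gain is additive, and it equals $r\ell_{K'}$ on loops.

An orbit gains either by crossing polygons or by rising. We begin with the second mechanism.

\begin{lemma}\label{lem:rise}
There is a constant $T_0$, independent of $N$, with the following property. For any fixed $T_1$ and all large $N$, a generic orbit segment of duration between $T_0$ and $T_1$, which stays over one region of $C_j$ at heights $|s-j|\leq0.8$, has $\Delta s\geq1/N$.
\end{lemma}

\begin{proof}
Let $R$ be the region. Its clockwise boundary lifts to a helix, which runs in $\Gamma$ over $R\cap\partial P$. Each bounce encloses one point of this helix.

Consider consecutive bounces at $y$ and $y'$. The trajectory from $y$ to $y'$, followed by the clockwise arc of $\partial R$ from $y'$ to $y$, is a simple closed curve by (F2). It thus has the same turning number as the clockwise boundary of $R$. Consequently the point enclosed by the second bounce is obtained from the point enclosed by the first by moving along the helix over the clockwise arc from $y$ to $y'$. This arc contains a side or has length at least $\eta$, so it is at least a fixed fraction of $\partial R$.

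The time between bounces is bounded by (F2). A segment of duration $T$ therefore has $N\Delta s\geq cT-c'$, with positive constants $c$ and $c'$.
\end{proof}

By (F2), a generic orbit visits the complement in $W$ of the active polygons at bounded time intervals. So there is a constant $T_1$, independent of $N$, such that every generic orbit can be cut into segments of duration between $T_0$ and $T_1$ whose endpoints lie in $W$ outside the active polygons.

\begin{lemma}\label{lem:gain}
For large $N$, each such segment $\omega$ has $g(\omega)\geq 1/(qN)$.
\end{lemma}

\begin{proof}
The height varies by $O(1/N)$ along $\omega$. Let $j$ be an integer nearest to its initial height. If $\omega$ stays in $|s-j|<0.24$, put $\mathcal D=C_j$. Otherwise let $\mathcal D$ be whichever of $D_{j-1}$ and $D_j$ is active along $\omega$. In both cases the endpoints of $\omega$ lie outside $\mathcal D$, and $U\subset\mathcal D\times\R$ at nearby heights.

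Consider one passage of $\omega$ over a polygon $D$ of $\mathcal D$. Let $\gamma\subset D$ be its projection, and let $C\subset D$ be the polygon of $C_j$ in $D$. Over $D$, and at nearby heights, $K'$ is contained in the helices of $C$ and $D$.

There is a function $f$ near $D$, without critical points, such that $\gamma$ is a level curve, $f$ increases to the left of $\gamma$, and $f$ has exactly one local maximum and one local minimum on each of $\partial C$ and $\partial D$, with no other critical points there. If $C=D$, this holds because $\gamma$ is a simple arc. If $C\neq D$, then the metric is constant and hyperbolic, and we take a generic quotient of affine functions in the Klein model which vanishes on $\gamma$.

Orient the level curves of $f$ like $\gamma$. Their lifts form a disk over a neighborhood of $D$ which contains the passage, and which we may take to lie within $O(1/N)$ of its height. At the tips we extend this disk slightly into the collar. A level curve points along the clockwise boundary of a polygon, or into its turning angle at a vertex, only at the maximum of $f$ on that polygon. So the disk meets the helix of $D$ only over the maximum of $f|_D$, which is to the left of $\gamma$. It meets the helix of $C$ only over the maximum of $f|_C$. This is also to the left of $\gamma$, unless all of $C$ is to the right.

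Slide the passage to the right across the disk. It becomes a path running \emph{counterclockwise} just outside $D$, through the collar at the tips. By the previous paragraph this homotopy misses $K'$, with one possible exception. If $C$ lies entirely to the right of $\gamma$ and $K'$ follows the helix of $C$ at these heights, then the homotopy may cross $K'$ once.

In the exceptional case $|s-j|<0.4$ along $\omega$, so $\vartheta=\theta_L+n_j$. The new path crosses all $r$ legs of the star in $C$ positively, while crossing $K'$ once changes the gain by $\pm r$. The net contribution of such a passage is nonnegative, and we count it as part of $\Delta n_j$.

After doing this for every passage, we can compute $g(\omega)$ from \eqref{eq:theta}. All legs are crossed counterclockwise. Hence $\Delta n_j\geq0$, and also $\Delta n_{j\pm1}\geq0$ whenever $n_{j\pm1}$ occurs in $\vartheta$. If $\omega$ passes over $C_j$, then by (F2) some tip of $C_j$ lies to the right of that passage, and so $\Delta n_j\geq1$.

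Suppose that $n_{j-1}$ does not occur; the case where $n_{j+1}$ does not occur is analogous. Let $\lambda_1$ be the final value of $\lambda$, which we take to be $0$ for $s\le j$. Let $\epsilon\in\{0,1\}$ be the initial value of $n_{j+1}-n_j$, or $0$ if $n_{j+1}$ does not occur either. Then
\[
g(\omega)=\frac{\Delta s}{q}+\epsilon\,\Delta\lambda+(1-\lambda_1)\,\Delta n_j+\lambda_1\,\Delta n_{j+1}.
\]
If $\omega$ passes over $C_j$, the right side is at least $\frac12-O(1/N)$. If it does not, then it stays over one region of $C_j$, and $\Delta s\geq1/N$ by Lemma \ref{lem:rise}. In that case all four terms are nonnegative and the first is at least $1/(qN)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transitive}]
Fix $N$ large enough for both links. By Lemma \ref{lem:isotopy}, $K_i'$ is isotopic to $K_i$. Call a class in $H^1(E;\R)$ growing if, for a closed $1$-form $\alpha$ representing it, there are $c,c'>0$ such that
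\[
\int_\omega\alpha\geq cT-c'
\]
for every orbit segment $\omega$ in $Y$, where $T$ is the duration of $\omega$. Since $Y$ is compact, the growing classes form an open convex cone.

Let $\alpha$ represent $\ell_{K'}$. The difference $g(\omega)-r\int_\omega\alpha$ depends only on the endpoints of $\omega$. It is bounded for endpoints in $Y$, because these range over finitely many products of a disk and an interval, with a neighborhood of $K'$ removed, and on each of these $\vartheta$ and a primitive of $\alpha$ are bounded. Lemma \ref{lem:gain} thus gives the required inequality for generic orbits, and continuity gives it for all orbits. Hence $\ell_{K_1'}$ and $\ell_{K_2'}$ are growing.

An orbit on the boundary of the tube about a component of $K_1'$ winds positively along that component. Since $\ell_{K_2'}$ is growing, the component has positive linking number with $K_2'$. The same holds with the indices exchanged.

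It remains to show that a primitive growing class is fibered. Represent it on $Y$ by a map to $S^1$. Let $\Theta\colon\widetilde Y\to\R$ be the lift of this map to the infinite cyclic cover, and let $\Phi_t$ be the lifted flow. Choose $T$ such that $\Theta\circ\Phi_T-\Theta\geq1$. The average
\[
\overline\Theta=\frac1T\int_0^T\Theta\circ\Phi_t\,dt
\]
is proper, and its derivative along the flow is at least $1/T$. The flow therefore retracts the manifold $\widetilde Y$ onto the compact set $\overline\Theta^{-1}(0)$, so $\pi_1(\widetilde Y)$ is finitely generated. By \eqref{eq:onto}, the kernel of the class in $\pi_1(E)$ is finitely generated as well. The class is fibered by Fact \ref{fact:stallings}.
\end{proof}

\section{Fibered strongly quasipositive links}\label{sec:main}

A fibered strongly quasipositive link supports the standard contact structure \cite{Hed,BI}. The Giroux correspondence \cite{Gir}, for which complete proofs are given in \cite{BHH,LV}, therefore yields the following.

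\begin{fact}\label{fact:giroux}
Every fibered strongly quasipositive link is obtained from the unknot by a finite sequence of positive stabilizations and their inverses.
\end{fact}

\begin{theorem}\label{thm:main}
A link is fibered and strongly quasipositive if and only if, for some $n\ge2$, it is the closure of a strongly quasipositive braid $\beta\in B_n$ such that $\beta^{n-1}$ contains $\delta$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm:sufficient}. For necessity, we show that every fibered strongly quasipositive link is adapted to an unknot.

The positive Hopf link shows that this is true of the unknot. Suppose that $L$ is adapted to an unknot $A$, and that one of $K$ and $L$ is a positive stabilization of the other. By Lemma \ref{lem:stabilization}, we may assume that $K$ is adapted to $L$. Theorem \ref{thm:transitive}, applied to $K$ and $A$, gives a copy of $K$ which shares a cone with an unknot. By Lemma \ref{lem:cone}, it is adapted to that unknot. The claim now follows from Fact \ref{fact:giroux} by induction.

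Lemma \ref{lem:braid} provides the braid. If it has only one strand, the link is the unknot and we use $\sigma_1\in B_2$.
\end{proof}

\begin{cor}\label{cor:exchangeable}
Every fibered strongly quasipositive link is the closure of a braid which is both strongly quasipositive and generalized exchangeable.
\end{cor}

\begin{proof}
The braid given by Lemma \ref{lem:braid} in the preceding proof is strongly quasipositive, and its closure and its axis satisfy (A1).
\end{proof}

By the main theorem of \cite{Bod}, every open book supporting the standard contact structure on $S^3$ can thus be braided in each of the four senses considered there. Finally, although most of these links need not bound baskets, each is a cyclic quotient of a link that does.

\begin{cor}
Every fibered strongly quasipositive link has a braid axis $A$ with the following property. For all large $k$, the preimage of the link in the $k$-fold cyclic cover of $S^3$ branched over $A$ bounds a positive Hopf-plumbed basket.
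\end{cor}

\begin{proof}
Take $\beta$ as in Theorem \ref{thm:main}. The preimage is the closure of $\beta^k$, which contains $\delta$ for $k\geq n-1$. By \cite{Ban}, the closure of a braid containing $\delta$ bounds a positive Hopf-plumbed basket.
\end{proof}

\end{document}
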